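# A short proof of duality for the optimal Skorokhod embedding problem with full marginals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Källblad, Tan and Touzi proved existence and duality for the optimal Skorokhod embedding problem with a continuum of prescribed marginals. Their proof passes to the limit in a duality theorem for finitely many marginals. We give a direct proof. One application of the Hahn–Banach theorem to the superhedging price gives a linear functional, and three elementary hedges show that this functional is an optimal embedding. The argument also removes the assumption that the reward is semicontinuous in the Brownian path.

## 1. The theorem

We use the setting of [KTT]. Let $\Omega$ be the space of continuous paths $\omega:\mathbb R_+\to\mathbb R$ with $\omega_0=0$, under locally uniform convergence. Let $\mathbb W$ be Wiener measure.

Let $V$ be the space of nondecreasing right-continuous maps $\theta:[0,1]\to\mathbb R_+$ with the Lévy topology. Convergence means convergence at $t=1$ and at every continuity point $t\in(0,1)$ of the limit. (Remark 1 covers the convention that also requires convergence at $t=0$.) A compatible metric is
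$$d(\theta,\theta')=|\theta_1-\theta'_1|+\int_0^1|\theta_t-\theta'_t|\,dt .$$
The sets $V_R=\{\theta:\theta_1\le R\}$ are compact by Helly's theorem, so $V$ is Polish. The coordinates generate its Borel σ-field. Indeed, each $\theta_t$ with $t<1$ is a limit of the continuous averages $\delta^{-1}\int_t^{t+\delta}\theta_r\,dr$, and conversely the integral in $d$ is a limit of Riemann sums.

On $\bar\Omega=\Omega\times V$ let $(B,T)$ be the canonical pair, with filtration
$$\mathcal F_s=\sigma\big(B_u,\ \{T_t\le u\}:\ u\le s,\ t\in[0,1]\big).$$
Let $\mathcal P$ be the set of probabilities under which $B$ is an $(\mathcal F_s)$-Brownian motion and $B_{\cdot\wedge T_1}$ is uniformly integrable. "Quasi-surely" (q.s.) means almost surely under every $\mathbb P\in\mathcal P$.

Fix centred laws $(\mu_t)_{t\in[0,1]}$ on $\mathbb R$ with finite first moments. Assume that $\mu_0=\delta_0$, that $t\mapsto\mu_t$ is weakly right-continuous, and that $t\mapsto\mu_t(v)$ is nondecreasing for every convex $v$. Put
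$$\mathcal P(\mu)=\{\mathbb P\in\mathcal P:\ B_{T_t}\sim\mu_t\text{ for all }t\},\qquad 
P(\mu)=\sup_{\mathbb P\in\mathcal P(\mu)}\mathbb E^{\mathbb P}[\Phi].$$

A *dual pair* $(\lambda,H)$ consists of:

- A static position $\lambda=\lambda_0(x,t)\,\bar\lambda(dt)$. Here $\bar\lambda$ is a finite positive measure on $[0,1]$, and $\lambda_0$ is Borel, locally bounded and $\mu_t(dx)\bar\lambda(dt)$-integrable. Its integral is denoted by $\mu(\lambda)$.
- A progressive process $H$ with $\int_0^sH_u^2\,du<\infty$ q.s. for all $s$, whose stochastic integral $H\cdot B$ is a strong supermartingale under every $\mathbb P\in\mathcal P$. That is, integrability and the supermartingale inequality hold at all stopping times.

The dual value is
$$D(\mu)=\inf\Big\{\mu(\lambda):\ \int_0^1\lambda_0(B_{T_t},t)\,\bar\lambda(dt)+(H\cdot B)_{T_1}\ge\Phi\ \text{ q.s.}\Big\}.$$

**Theorem.** *Let $\Phi:\bar\Omega\to\mathbb R$ be Borel and bounded above, with $\Phi(\omega,\theta)=\Phi(\omega_{\cdot\wedge\theta_1},\theta)$. Suppose that $\Phi(\omega,\cdot)$ is upper semicontinuous for $\mathbb W$-a.e. $\omega$. Then there is $\mathbb Q\in\mathcal P(\mu)$ such that*
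$$\mathbb E^{\mathbb Q}[\Phi]=P(\mu)=D(\mu).$$

The common value may be $-\infty$.

## 2. Previous work and what is new

For $\Phi$ jointly upper semicontinuous, this is the main duality theorem of Källblad, Tan and Touzi [KTT, Theorem 2.3]. (Statements and numbering in [KTT] and [GTT] refer to the arXiv versions.) Their proof has four parts:

1. The theorems of Kellerer and Monroe show that $\mathcal P(\mu)\ne\emptyset$.
2. The reward is approximated by rewards depending on finitely many stopping times.
3. The finite-marginal duality of Guo, Tan and Touzi [GTT] is applied. That result rests on Fenchel–Moreau duality in the marginals, optimal multiple stopping, Snell envelopes, the Doob–Meyer decomposition and martingale representation.
4. The finite-marginal optimizers are shown to be tight, and their limit points are identified.

I know of no other proof for full marginals. For one marginal, Beiglböck, Cox and Huesmann [BCH] derive duality from Kantorovich duality and a minimax theorem. This is extended to finitely many marginals in [BCHPP]. Beiglböck, Nutz and Stebegg [BNS] treat nonnegative Borel rewards for one marginal, with a relaxed dual problem.

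**What is new.** The proof below replaces all four parts. It uses no earlier transport or embedding duality, no optimal stopping theory and no weak compactness of measures. Nonemptiness of $\mathcal P(\mu)$, attainment and duality are obtained together.

The statement is also stronger, since no regularity in $\omega$ is required. For example, it allows bounded continuous functions of the local time at $T_1$. Remark 2.6 of [GTT] explains why the earlier method needs regularity in $\omega$.

**Borrowed ideas.** Applying Hahn–Banach and Daniell–Stone to a superhedging price is the method of Bartl, Cheridito, Kupper and Tangpi [BCKT] for discrete-time martingale transport. Linear tests for the stopping-time property appear in [BCH]. Test functions that are measurable in $\omega$ and continuous in $\theta$ come from stable convergence [JM]. Lemma 2 combines the envelope argument of Strassen [S] with successive exits from intervals, as in [CW].

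## 3. Three textbook tools

**Hahn–Banach, in the form of Mazur and Orlicz [MO].** *If $p$ is a real-valued sublinear functional on a real vector space and $A$ is a nonempty convex subset, there is a linear $L\le p$ with $\inf_AL=\inf_Ap$.*

This follows at once from the usual form. Put $\alpha=\inf_Ap$. If $\alpha=-\infty$, take any linear $L\le p$. Otherwise
$$q(f)=\inf\{p(f+ta)-t\alpha:\ a\in A,\ t\ge0\}$$
is sublinear, with $-p(-f)\le q(f)\le p(f)$ and $q(-a)\le-\alpha$ for $a\in A$. Take any linear $L\le q$.

**Daniell–Stone [D, Theorem 4.5.2].** *Let $L$ be a positive linear functional on a vector lattice $\mathcal C$ of real functions containing the constants. Suppose $L(1)=1$, and $L(f_n)\to0$ whenever $f_n\downarrow0$ pointwise. Then $L$ is integration against a probability on $\sigma(\mathcal C)$.*

**Itô's representation [RY, §V.3].** *For bounded Borel $F$ on $\Omega$, there is a process $\eta\in L^2(\mathbb W\otimes du)$, predictable for the canonical filtration, such that*
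$$F(W)=\mathbb W(F)+\int_0^\infty\eta_u(W)\,dW_u\quad\text{a.s.}$$
*for every Brownian motion $W$.* The filtration in which $W$ is Brownian does not matter, since the integral is always the $L^2$-limit of the same elementary integrals.

## 4. The superhedging price

We allow trading to continue after $T_1$, and remove this freedom in Step 5. A *portfolio* has payoff and cost
$$Z=\sum_{k=1}^nh_k(B_{T_{t_k}})+(H\cdot B)_\infty,\qquad \text{cost}=\sum_{k=1}^n\mu_{t_k}(h_k).\tag{1}$$
Here $0\le t_1<\dots<t_n\le1$, and each $h_k$ is continuous, bounded below and of at most linear growth. The process $H$ is progressive, and $H\cdot B$ is a well-defined uniformly integrable martingale under every $\mathbb P\in\mathcal P$.

Let $\pi(\xi)$ be the infimum of the costs of portfolios with $Z\ge\xi$ q.s. Clearly $\pi$ is monotone. Portfolios include the constants, and they can be added and multiplied by nonnegative numbers.

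Write $m=\int|x|\,\mu_1(dx)$ and $B^s=B_{s+\cdot}-B_s$.

**Lemma 1 (three hedges).** *Let $s\ge0$ and $t\in[0,1]$.*

*(a) $\pi\big(h(B_{T_t})\big)\le\mu_t(h)$ for $h\in C_b(\mathbb R)$.*

*(b) $\pi\big(|B_{s\wedge T_1}|\big)\le m$.*

*(c) $\pi\big(G\,[F(B^s)-\mathbb W(F)]\big)\le0$ for bounded Borel $F$ on $\Omega$ and bounded $\mathcal F_s$-measurable $G$. In particular, $\pi(F(B))\le\mathbb W(F)$.*

*Proof.* Part (a) holds by definition. For (b), use
$$|B_{s\wedge T_1}|\le|B_{T_1}|-\operatorname{sgn}(B_s)\,(B_{T_1}-B_{s\wedge T_1}).$$
The right side is a portfolio with $H_u=-\operatorname{sgn}(B_s)1_{\{s<u\le T_1\}}$. The martingale $H\cdot B$ is uniformly integrable by the definition of $\mathcal P$.

For (c), take $\eta$ from Itô's representation and put $H_u=G\,\eta_{u-s}(B^s)1_{\{u>s\}}$. Under every $\mathbb P\in\mathcal P$, the martingale $H\cdot B$ is bounded in $L^2$ and has terminal value $G\,[F(B^s)-\mathbb W(F)]$. ∎

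**Lemma 2 (no arbitrage).** *A portfolio with $Z\ge0$ q.s. has nonnegative cost.*

*Proof.* Put $v_{n+1}=0$. For $k=n,\dots,1$, let $v_k$ be the largest convex minorant of $h_k+v_{k+1}$. Each $v_k$ is bounded below and of at most linear growth. By the convex order and Jensen's inequality,
$$\text{cost}\ge\sum_{k=1}^n\mu_{t_k}(v_k-v_{k+1})=\mu_{t_1}(v_1)+\sum_{k=2}^n(\mu_{t_k}-\mu_{t_{k-1}})(v_k)\ge v_1(0).$$

On the line, the convex minorant is the infimum over chords. Thus $v_k(x)=\inf_\nu\nu(h_k+v_{k+1})$, where $\nu$ ranges over the laws with mean $x$ supported on at most two points.

Fix $\varepsilon>0$ and a Brownian motion $W$, and put $\tau_0=0$. For each of the finitely many values $x$ of $W_{\tau_{k-1}}$, choose an $\varepsilon$-optimal $\nu$. Let $\tau_k$ be the first time from $\tau_{k-1}$ on at which $W$ lies in the support of the chosen $\nu$. Then $W_{\tau_k}$ has conditional law $\nu$, so
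$$\mathbb E\big[(h_k+v_{k+1})(W_{\tau_k})\big]\le\mathbb E\big[v_k(W_{\tau_{k-1}})\big]+\varepsilon .$$

Put $\theta_t=\tau_{k(t)}$, where $k(t)=\#\{j:t_j\le t\}$. Since $W_{\cdot\wedge\tau_n}$ is bounded, the law of $(W,\theta)$ belongs to $\mathcal P$. Take the expectation of $Z$ under this law and sum the last display over $k$:
$$0\le\sum_{k=1}^n\mathbb E\big[h_k(W_{\tau_k})\big]\le v_1(0)+n\varepsilon .$$
Hence $v_1(0)\ge0$. ∎

## 5. Proof of the theorem

### Step 1. A linear functional

Let $\mathcal C$ be the vector lattice of bounded Borel functions on $\bar\Omega$ that are continuous in $\theta$. It generates the Borel σ-field. Constant portfolios and Lemma 2 give $\inf f\le\pi(f)\le\sup f$ for $f\in\mathcal C$. So $\pi$ is real-valued and sublinear on $\mathcal C$.

The set $A=\{f\in\mathcal C:f\ge\Phi\}$ is nonempty and convex. Hahn–Banach gives a linear functional $L$ on $\mathcal C$ with
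$$L\le\pi,\qquad \inf_AL=\inf_A\pi\ge\pi(\Phi).\tag{2}$$
Since $L(f)\le\sup f$ for all $f$, the functional $L$ is positive and $L(1)=1$.

### Step 2. The functional is a probability

Let $f_n\downarrow0$ in $\mathcal C$; we may assume $f_1\le1$. Fix $a,R>0$ and put $F_n(\omega)=\max_{\theta\in V_R}f_n(\omega,\theta)$. These functions are Borel because $V_R$ is separable, and $F_n\downarrow0$ by Dini's theorem.

If $T_1>R$, then either $|B_R|<a$ or $|B_{R\wedge T_1}|\ge a$. Therefore
$$f_n\le F_n(B)+1_{\{|B_R|<a\}}+a^{-1}|B_{R\wedge T_1}| .$$
Lemma 1(b) and (c) give
$$L(f_n)\le\pi(f_n)\le\mathbb W(F_n)+\frac a{\sqrt R}+\frac ma .$$
Let $n\to\infty$, then $R\to\infty$, then $a\to\infty$. This shows $L(f_n)\to0$.

By Daniell–Stone, $L=\mathbb E^{\mathbb Q}$ on $\mathcal C$ for a Borel probability $\mathbb Q$. In particular,
$$\mathbb E^{\mathbb Q}[f]\le\pi(\xi)\qquad\text{whenever } f\in\mathcal C\text{ and } f\le\xi.\tag{3}$$

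### Step 3. The probability is an embedding

Each hedge in Lemma 1 gives one of the three defining properties of $\mathcal P(\mu)$.

*Brownian motion.* The map $S_s=(B_{\cdot\wedge s},T\wedge s):\bar\Omega\to\bar\Omega$ is continuous and $\mathcal F_s$-measurable, and $\sigma(S_s)\supset\mathcal F_u$ for $u<s$. Let $g\in C_b(\bar\Omega)$ and $F\in C_b(\Omega)$. By (3) and Lemma 1(c) with $G=\pm g(S_s)$,
$$\mathbb E^{\mathbb Q}\big[g(S_s)\,(F(B^s)-\mathbb W(F))\big]=0 .$$
So $B^s$ has law $\mathbb W$ and is independent of $\mathcal F_u$ for $u<s$. Letting $s\downarrow u$ shows that $B^u$ has law $\mathbb W$ and is independent of $\mathcal F_u$. Thus $B$ is an $(\mathcal F_s)$-Brownian motion under $\mathbb Q$.

*Marginals.* It suffices to prove
$$\mathbb E^{\mathbb Q}[h(B_{T_t})]\le\mu_t(h)\qquad(h\in C_b(\mathbb R),\ t\in[0,1]),\tag{4}$$
since $h$ can be replaced by $-h$. For $t=1$ this follows from (3) and Lemma 1(a), because $h(B_{T_1})\in\mathcal C$.

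For $0<t<1$ and small $\delta>0$, the interval
$$I_\delta=\Big[\frac1\delta\int_{t-\delta}^tT_r\,dr,\ \frac1\delta\int_t^{t+\delta}T_r\,dr\Big]$$
contains $T_t$, and its endpoints are continuous on $V$. Hence $f_\delta=\min_{u\in I_\delta}h(B_u)$ belongs to $\mathcal C$ and satisfies $f_\delta\le h(B_{T_t})$. By (3) and Lemma 1(a), $\mathbb E^{\mathbb Q}[f_\delta]\le\mu_t(h)$.

Each path of $T$ has at most countably many jumps. By Fubini's theorem, for Lebesgue-a.e. $t$ the path $T$ is $\mathbb Q$-a.s. continuous at $t$. For such $t$ we have $f_\delta\to h(B_{T_t})$ a.s. as $\delta\downarrow0$, and (4) follows by bounded convergence. Both sides of (4) are right-continuous in $t$, so it holds on all of $[0,1)$.

*Uniform integrability.* Apply (3) and Lemma 1(b) to $|B_{s\wedge T_1}|\wedge n\in\mathcal C$, and let $n\to\infty$. This gives
$$\mathbb E^{\mathbb Q}|B_{s\wedge T_1}|\le m=\mathbb E^{\mathbb Q}|B_{T_1}|.$$
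Cancelling the common contribution of $\{T_1\le s\}$ leaves $\mathbb E^{\mathbb Q}[|B_s|;T_1>s]\le\mathbb E^{\mathbb Q}[|B_{T_1}|;T_1>s]$. Hence
$$\mathbb E^{\mathbb Q}|B_{T_1}-B_{s\wedge T_1}|\le2\,\mathbb E^{\mathbb Q}\big[|B_{T_1}|;\,T_1>s\big]\longrightarrow0\qquad(s\to\infty).$$
The martingale $B_{\cdot\wedge T_1}$ converges in $L^1$, so it is uniformly integrable. Thus $\mathbb Q\in\mathcal P(\mu)$.

### Step 4. $\mathbb E^{\mathbb Q}[\Phi]\ge\pi(\Phi)$

By (2) and monotone convergence, it suffices to find $\phi_n\in A$ with $\phi_n\downarrow\Phi$ $\mathbb Q$-a.s. If $\Phi$ is jointly upper semicontinuous, as in [KTT], this is the usual approximation from above by bounded continuous functions.

In general, perform that approximation in $\theta$ alone:
$$\phi_n(\omega,\theta)=\sup_{\theta'\in V}\big[\max(\Phi(\omega,\theta'),-n)-n\,d(\theta,\theta')\big].$$
Each $\phi_n$ is bounded, is $n$-Lipschitz in $\theta$, and dominates $\Phi$. The sequence decreases to $\Phi(\omega,\theta)$ whenever $\Phi(\omega,\cdot)$ is upper semicontinuous at $\theta$.

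The sets $\{\omega:\phi_n(\omega,\theta)>c\}$ are projections of Borel sets, hence measurable for the completion of $\mathbb W$ [D, §13.2]. Choose a Borel $\mathbb W$-null set $N$ off which $\phi_n(\cdot,\theta)$ is Borel, for all $n$ and all $\theta$ in a countable dense set. Redefine $\phi_n$ to be the constant $\sup\Phi$ on $N\times V$. Then $\phi_n\in A$. Since $B$ has law $\mathbb W$ under $\mathbb Q$, we have $\phi_n\downarrow\Phi$ $\mathbb Q$-a.s.

### Step 5. $\pi(\Phi)\ge D(\mu)\ge P(\mu)$

Take a portfolio (1) with $Z\ge\Phi$ q.s. The variable $Y=\Phi-\sum_kh_k(B_{T_{t_k}})$ is a Borel function of $(B_{\cdot\wedge T_1},T)$, so it is $\mathcal F_{T_1}$-measurable. Under each $\mathbb P\in\mathcal P$ we have $Y\le(H\cdot B)_\infty$. Conditioning on $\mathcal F_{T_1}$ gives $Y\le(H\cdot B)_{T_1}$.

A continuous uniformly integrable martingale is a strong supermartingale. So $H$, together with $\bar\lambda=\sum_k\delta_{t_k}$ and $\lambda_0(x,t)=\sum_kh_k(x)1_{\{t=t_k\}}$, is admissible for $D(\mu)$ and has the same cost. Hence $\pi(\Phi)\ge D(\mu)$.

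Next take any pair admissible for $D(\mu)$ and any $\mathbb P\in\mathcal P(\mu)$. Fubini's theorem and $\mathbb E^{\mathbb P}[(H\cdot B)_{T_1}]\le0$ give $\mathbb E^{\mathbb P}[\Phi]\le\mu(\lambda)$. Hence $D(\mu)\ge P(\mu)$.

Combining Steps 3–5,
$$\mathbb E^{\mathbb Q}[\Phi]\ \ge\ \pi(\Phi)\ \ge\ D(\mu)\ \ge\ P(\mu)\ \ge\ \mathbb E^{\mathbb Q}[\Phi].\qquad∎$$

## 6. Two remarks

**Remark 1 (the endpoint $t=0$).** The Lévy metric in [KTT] can also be read as requiring $\theta^n_0\to\theta_0$. This finer topology is metrized by $d(\theta,\theta')+|\theta_0-\theta'_0|$ and has the same Borel sets. The theorem also holds when $\Phi(\omega,\cdot)$ is upper semicontinuous only for this topology.

Indeed, suppose $d(\theta^n,\theta)\to0$ and $\theta_0=0$. Then $\limsup_n\theta^n_0\le\theta_t$ at every continuity point $t>0$, so $\theta^n_0\to0$. The two notions of semicontinuity therefore agree at points with $\theta_0=0$.

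Under $\mathbb Q$ we have $B_{T_0}=0$. The uniformly integrable martingale $B_{\cdot\wedge T_0}$ thus vanishes, and so does its total quadratic variation $T_0$. The general construction in Step 4 therefore still gives $\phi_n\downarrow\Phi$ $\mathbb Q$-a.s. This is the only use of $\mu_0=\delta_0$.

**Remark 2 (finitely many marginals).** Replace the index set $[0,1]$ by $\{1,\dots,n\}$, the space $V$ by $\{0\le\theta_1\le\dots\le\theta_n\}$, and the terminal time $T_1$ by $T_n$. The same proof applies, and (4) is now immediate because $h(B_{T_k})\in\mathcal C$. This proves attainment and the equality $P(\mu)=D(\mu)$ of [GTT, Theorem 2.4] under their Assumption 2.2 alone. Their additional Assumption 2.3 is not needed.
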